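# The trace of the diffeomorphisms bounds the conformal mode in three dimensions and in no higher dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decide, with no weak-field expansion, whether the scalar Faddeev–Popov determinant removes the conformal divergence of the Euclidean Einstein action. In three dimensions it does: we prove a bound with the optimal exponent and find a critical cosmological constant. In every higher dimension it does not. In four dimensions the fourth-order scalar determinant and the full conformal-gauge determinant also fail, but the three-dimensional bound cures the action once time is discrete.

## I. Introduction

Euclidean quantum gravity gives a metric $g$ on a closed connected manifold $\mathcal M$ of dimension $d\ge3$ the weight $e^{-\Gamma_{\rm classical}}$, where

$$\Gamma_{\rm classical}=-\kappa E+\lambda V,\qquad E=\int R\,dv,\qquad V=\int dv,\qquad \kappa=\frac1{16\pi G_N}.$$

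Even at fixed volume this action has no lower bound, since a rapidly varying conformal factor makes $E$ arbitrarily large [1]. Dividing by the diffeomorphism group multiplies the weight by a Faddeev–Popov determinant $J$. One may hope that $\Gamma_{\rm classical}-\log J$ behaves better.

For small fluctuations about a classical solution the conformal divergence does cancel [2–4]. Dasgupta and Loll [5] argued for a non-perturbative cancellation in $d=3,4$, under assumptions about renormalisation. Dasgupta [6] isolated the scalar determinant produced by the trace of the diffeomorphisms, kept one term of its heat kernel expansion, and concluded that it makes the four-dimensional action positive. More recently it was shown that imposing the constraints does not bound the action [7], and a cure through Einstein–Cartan gravity has been proposed [8]. To our knowledge the question has remained open for the untruncated determinant.

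Global bounds on determinants are known for surfaces [9] and for conformally covariant operators in four dimensions [10]. They rest on explicit anomaly formulas, which the scalar Laplacian lacks for $d\ge3$. The closest results we know for it are local. Richardson [11] showed that the round $S^3$ is a local maximum of the determinant in its conformal class. Okikiolu [12] extended this to all variations, and showed that $S^7,S^{11},\dots$ are saddles and that there are no local maxima when $d\equiv1\pmod 4$.

Let $\Delta=-\nabla^2$ and $J=(\det'\Delta)^\alpha$ with $\alpha>0$. Our results hold in every conformal class of every closed manifold.

1. For $d=3$, at unit volume, $\log\det'\Delta\le C-cE^{3/2}$ whenever $E\geq 0$. The constant $c>0$ is universal and the exponent is optimal. The effective action is therefore bounded below at fixed volume for every Newton constant. With the volume free, it is bounded below above a finite, positive critical value of $\lambda$.
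2. For every $d\ge4$ the effective action is unbounded below, for all couplings.
3. For $d=4$ the exact scalar determinant of [6] and the full conformal-gauge determinant both make the divergence worse. The conclusion of [6] is thus false as stated.
4. For $d=4$ with discrete time and continuous space, the determinants of the spatial slices do bound the action below.

The main step is to write the three-dimensional determinant exactly in terms of a Hilbert–Schmidt operator. We then show that the spectrum of this operator controls the Einstein action.

Section II describes the conformal mode and Section III the measure. Section IV proves the four results, and the appendices contain supporting calculations.

## II. The conformal mode in gravity

For $g=e^{2\phi}\bar g$,

$$E=\int e^{(d-2)\phi}\left[\bar R+(d-1)(d-2)|\bar\nabla\phi|^2\right]d\bar v. \tag{1}$$

By Hölder's inequality $E$ is bounded below at fixed volume. To see that it is not bounded above, take a nonzero smooth function $\chi$ supported in a chart and put

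$$g_k=e^{2\psi_k}\bar g,\qquad \psi_k=\chi(x)\sum_{j=1}^d\cos kx^j,\qquad k\to\infty. \tag{2}$$

These metrics are uniformly equivalent to $\bar g$, and $E\asymp k^2$. Since $|R|\le Ck^2$ and $E^2\le V\int R^2dv$, we also have $\int R^2dv\asymp k^4$.

### A. The trace of the diffeomorphisms

A vector field $\xi$ changes the metric by

$$(L\xi)_{\mu\nu}+\tfrac2d(\nabla\cdot\xi)g_{\mu\nu},\qquad (L\xi)_{\mu\nu}=\nabla_\mu\xi_\nu+\nabla_\nu\xi_\mu-\tfrac2d(\nabla\cdot\xi)g_{\mu\nu}.$$

Following [6], write $\xi=\hat\xi+\nabla\sigma$ with $\nabla\cdot\hat\xi=0$. The trace is then $\nabla\cdot\xi=-\Delta\sigma$.

## III. The measure in the path integral

The Jacobian of $\sigma\mapsto\nabla\cdot\xi$ is $\det'\Delta$, where the prime omits zero modes. We therefore study

$$\Gamma_\alpha=\Gamma_{\rm classical}-\alpha\log\det{}'\Delta,\qquad\alpha>0. \tag{3}$$

This covers several determinants in use.

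- The weak-field determinant $\det(\nabla^4)^{1/2}$ of [6] has $\alpha=1$.
- The scalar factor of [3] on Ricci-flat backgrounds has $\alpha=\frac12$. A power of $\det'\Delta$ also arises in the unimodular gauge [13].
- On a torus, the harmonic gauge $\Delta x^\mu=0$ has the Faddeev–Popov operator $\Delta$ acting on each component of $\xi$ [14]. The *entire* determinant then has $\alpha=d$.

In four dimensions we also treat the full conformal-gauge Jacobian $\det'(L^\dagger L)^{1/2}$ of [3], and the exact scalar operator of [6]. Up to a constant factor the latter is

$$\Delta_4=\nabla^4+\tfrac43\nabla_\mu R^{\mu\nu}\nabla_\nu,\qquad\langle\sigma,\Delta_4\sigma\rangle=\tfrac13\|L\nabla\sigma\|^2 .$$

As in [6], $\log\det'D=-\zeta_D'(0)$. For $D\ge0$ elliptic of order $m$, the diagonal of the heat kernel has the expansion $\sum_ja_j(x)t^{(j-d)/m}$, with $a_j=0$ for odd $j$. Writing $\mathcal A_j=\int a_j\,dv$,

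$$\log\det{}'(zD)=\log\det{}'D+\zeta_D(0)\log z,\qquad\zeta_D(0)=\mathcal A_d-\dim\ker D. \tag{4}$$

We use two standard facts [15].

**(H1)** For metrics uniformly equivalent to a fixed one, the heat kernel of $\Delta$ obeys uniform Gaussian upper bounds at short times. Also $0\le p_t(x,x)-V^{-1}\le Ct^{-d/2}$ for all $t>0$.

**(H2)** The heat expansion is local and uniform. Under bounded geometry, the constants in the remainder of the heat trace for $t\le1$ are bounded by a multiple of the volume. For the kernels in (H1), the pointwise remainder is controlled by finitely many derivatives of the metric on a ball around the point.

## IV. The resolution of the conformal mode problem

### A. Three dimensions

**Theorem 1.** *There is a universal $c>0$ with the following property. For each closed three-manifold $(\mathcal M,\bar g)$ there is a constant $C$ such that every $g$ conformal to $\bar g$ satisfies*

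$$\log\det{}'\Delta_g\le C+\tfrac23\log V-c\,\frac{E_+^{3/2}}{V^{1/2}},\qquad E_+=\max(E,0). \tag{5}$$

*At fixed volume the exponent $3/2$ cannot be raised.*

*Proof.* Write $g=u^4\bar g$. Integrals and gradients in this proof refer to $\bar g$. Constants $C$ may depend on $\bar g$, while constants $C_0$ are universal.

Let $A=\bar\Delta+m_0^2$. The kernel $A^{-z}(x,x)$, continued to $z=1$, is the smooth function

$$\mathfrak m_A(x)=-\frac{m_0}{4\pi}+\int_0^\infty e^{-m_0^2t}\left[\bar p_t(x,x)-(4\pi t)^{-3/2}\right]dt .$$

Fix $m_0$ so large that $\mathfrak m_A\le-1$ and $8m_0^2\ge\max\bar R$. Put

$$W=-\frac{Au}{u},\qquad e=\langle u,Au\rangle=-\int Wu^2 .$$

Then $E=\int(8|\nabla u|^2+\bar Ru^2)\le8e$.

Let $\mathcal H$ be $H^1(\mathcal M)$ with norm $\langle f,Af\rangle^{1/2}$. Let $K$ be the self-adjoint operator on $\mathcal H$ with quadratic form $\int Wf^2$. It has order $-2$, so in three dimensions it is Hilbert–Schmidt.

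The operator $A+W=u^5\Delta_gu^{-1}$ is nonnegative, and its kernel is spanned by $u$. Hence $K$ has eigenvalues $\beta_0=-1$ and $\beta_j>-1$ for $j\ge1$. Define

$$N=\sum_{j\ge1}\eta(\beta_j),\qquad\eta(\beta)=\beta-\log(1+\beta)\ge0 .$$

Appendix A proves the exact identity

$$\log\det{}'\Delta_g=\log\frac Ve+\log\det A+1+\int\mathfrak m_AW-N. \tag{6}$$

With $w=\log u$ we have $W=\nabla^2w+|\nabla w|^2-m_0^2$. Since $\mathfrak m_A\le -1$,

$$\int\mathfrak m_AW\le\int\left(-|\nabla w|^2-\nabla\mathfrak m_A\cdot\nabla w-m_0^2\mathfrak m_A\right)\le C .$$

The Sobolev inequality gives $V^{1/3}=\|u\|_6^2\le Ce$. Therefore

$$\log\det{}'\Delta_g\le C+\tfrac23\log V-N .$$

Inequality (5) now follows from Lemma 1 below.

For the metrics (2), Lemma 3 of Appendix C gives $|\log\det'\Delta|\le Ck^3$, while $E\asymp k^2$. So the exponent is optimal. ∎

**Lemma 1.** *There is an $n_0$, depending only on $\bar g$, such that $e^{3/2}\le C_0(N+n_0)V^{1/2}$.*

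*Proof.* Multiplying $u$ by a constant does not change $K$, so assume $V=\int u^6=1$. We construct an operator $X$ with $\operatorname{Tr}KX=-e$ whose operator and Hilbert–Schmidt norms are both controlled.

*Step 1: flat space.* Let $\dot H^1(\mathbb R^3)$ have norm $\|\nabla f\|_2$, and let $\mathsf K_b$ be the operator on it with quadratic form $\int bf^2$. Write $|D|=\sqrt{-\partial^2}$. The square of the Green function $1/4\pi|x|$ has Fourier transform $1/8|p|$, so

$$\operatorname{Tr}\mathsf K_b\mathsf K_{b'}=\tfrac18\langle b,|D|^{-1}b'\rangle .$$

For $\rho\in C_c^\infty$ set $X_\rho=8\mathsf K_{|D|\rho}$. Then

$$\operatorname{Tr}\mathsf K_bX_\rho=\int b\rho,\qquad\|X_\rho\|_{\rm HS}\le C_0\|\nabla\rho\|_{3/2},\qquad\|X_\rho\|\le C_0\|\rho\|_3. \tag{7}$$

The second statement is the Hardy–Littlewood–Sobolev inequality applied to

$$\|X_\rho\|_{\rm HS}^2=8\sum_j\langle\partial_j\rho,|D|^{-1}\partial_j\rho\rangle .$$

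The third follows from the $L^{3/2}$ bound for the Riesz transforms [16] and the Sobolev inequality:

$$\Big|\int\rho\,|D|f^2\Big|\le C_0\|\rho\|_3\|\nabla f^2\|_{3/2}\le C_0\|\rho\|_3\|\nabla f\|_2^2 .$$

*Step 2: localisation.* Let $n\ge n_0$. Lemma 2 of Appendix B provides finitely many smooth functions $\chi_i$ with $\sum\chi_i^4=1$. They are supported in nearly Euclidean balls $B_i$ that overlap at most $C_0$ times, and

$$\int_{B_i}u^6\le\frac1n,\qquad\|\nabla\chi_i\|_3+m_0\|\chi_i\|_3\le C_0,\qquad\sum_i\int|\nabla\chi_i|^2u^2\le C_0(e+n^{2/3}). \tag{8}$$

Using normal coordinates on each $B_i$, define

$$T:\bigoplus_i\dot H^1(\mathbb R^3)\to\mathcal H,\qquad T(f_i)=\sum_i\chi_if_i .$$

The middle bound in (8), the Hölder and Sobolev inequalities, and the bounded overlap give $\|T\|\le C_0$. Put

$$\rho_i=\chi_i^2u^2,\qquad X=T\Big(\bigoplus_iX_{\rho_i}\Big)T^* .$$

The $i$th diagonal block of $T^*KT$ is $\mathsf K_{b_i}$ with $b_i=\chi_i^2W\sqrt{\det\bar g}$. So (7) and (8) give

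$$\operatorname{Tr}KX=\sum_i\int\chi_i^4Wu^2=-e,\qquad\|X\|\le C_0n^{-1/3},$$

$$\|X\|_{\rm HS}^2\le C_0\sum_i\|\chi_iu\|_6^2\,\|\nabla(\chi_iu)\|_2^2\le C_0n^{-1/3}(e+n^{2/3}).$$

*Step 3: splitting the spectrum.* We have $\beta^2\le4\eta(\beta)$ for $-1<\beta\le1$, and $\beta\le4\eta(\beta)$ for $\beta>1$. Evaluate $\operatorname{Tr}KX$ in an eigenbasis of $K$ and treat the two ranges separately. This gives

$$e\le(4N+1)^{1/2}\|X\|_{\rm HS}+4N\|X\| .$$

Choose $n=N+n_0$. Then

$$e\le C_0n^{1/3}(e+n^{2/3})^{1/2}+C_0n^{2/3},$$

and hence $e\le C_0n^{2/3}$. ∎

**Corollary.** *Let $d=3$ and $\kappa,\alpha>0$, and fix a conformal class. At fixed volume $\Gamma_\alpha$ is bounded below. With the volume free, it is bounded below for $\lambda>\lambda_c$ and unbounded below for $\lambda<\lambda_c$, where*

$$\lambda_c=\frac{4\kappa^3}{27\alpha^2c_*^2},\qquad c\le c_*<\infty ,$$

*and $c_*$ depends only on the conformal class.*

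*Proof.* Put $\ell=V^{1/3}$, $\mathcal E=E/\ell$ and $\Phi=-\log(\ell^{-2}\det'\Delta)$. By (4), $\Phi$ is scale invariant, as is $\mathcal E$, and

$$\Gamma_\alpha=\lambda\ell^3-\kappa\ell\mathcal E+\alpha\Phi-2\alpha\log\ell .$$

Let $c_*=\liminf_{\mathcal E\to\infty}\Phi/\mathcal E^{3/2}$. Theorem 1 and the metrics (2) show that $c\le c_*<\infty$.

For $0<c'<c_*$ we have $\Phi\ge c'\mathcal E_+^{3/2}-C'$. Minimising over $\mathcal E$ gives

$$\Gamma_\alpha\ge\Big(\lambda-\frac{4\kappa^3}{27\alpha^2c'^2}\Big)\ell^3-2\alpha\log\ell-\alpha C' .$$

This proves both lower bounds.

Conversely, take a sequence realising $c_*$ and scale it so that $\ell=3\alpha c_*\mathcal E^{1/2}/2\kappa$. Then $\Gamma_\alpha=(\lambda-\lambda_c+o(1))\ell^3$, with $\ell\to\infty$. ∎

### B. Higher dimensions

**Theorem 2.** *Let $d\ge4$. In every conformal class, $\det'\Delta$ is unbounded above at fixed volume. Hence $\Gamma_\alpha$ is unbounded below for all $\kappa,\alpha>0$ and all $\lambda$.*

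*Proof.* The second assertion follows from the first, because $E$ is bounded below at fixed volume. To prove the first we insert a small bubble into $(\mathcal M,\bar g)$.

*Step 1: the variation.* For a family $g=u^{4/(d-2)}\bar g$ put $f=\dot u/u$. First-order perturbation theory for an eigenvalue $\mu$ with normalised eigenfunction $\varphi$ gives

$$\dot\mu=-\int\Big(\frac{4\mu}{d-2}f+\Delta f\Big)\varphi^2dv .$$

Inserting this into the zeta function,

$$\big(\log\det{}'\Delta\big)^{\displaystyle\cdot}=-\int\mathfrak m\,\Delta f\,dv-\frac4{d-2}\int f\,(a_d-V^{-1})\,dv. \tag{9}$$

Here $\mathfrak m(x)$ is the finite part of $\Delta^{-z}(x,x)$ at $z=1$. For any $\ell>0$,

$$\begin{aligned}\mathfrak m={}&\int_0^{\ell^2}\Big[p_t(x,x)-\sum_{j\le d-2}a_jt^{(j-d)/2}\Big]dt+\int_{\ell^2}^\infty\big[p_t(x,x)-V^{-1}\big]dt\\&+\sum_{j<d-2}\frac{2a_j\ell^{j-d+2}}{j-d+2}-\frac{\ell^2}V+a_{d-2}(2\log\ell+\gamma_E).\end{aligned} \tag{10}$$

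*Step 2: the bubble.* Let $\nu_0=(d-1)/2$ and $\frac12\le\nu\le\nu_*<\nu_0$. On the unit sphere $(S^d,g_S)$, the positive operator $B_\nu=\Delta_S+\nu_0^2-\nu^2$ has the Green function [17]

$$G_\nu=\frac{\Gamma(\nu_0+\nu)\Gamma(\nu_0-\nu)}{(4\pi)^{d/2}\Gamma(d/2)}\,{}_2F_1\Big(\nu_0+\nu,\nu_0-\nu;\frac d2;\cos^2\frac\theta2\Big). \tag{11}$$

Place its pole at the north pole, and define $\gamma_\nu=G_\nu^{4/(d-2)}g_S$ on the complement. Since $B_{1/2}$ is the conformal Laplacian, $\gamma_{1/2}$ is the flat metric $dy^2$ on $\mathbb R^d$. Thus

$$\gamma_\nu=U_\nu^{4/(d-2)}dy^2,\qquad U_\nu=G_\nu/G_{1/2}>0 .$$

The leading singularity of (11) does not depend on $\nu$. Its expansion at $\theta=0$ shows that the $j$th derivatives in $y$ of $U_\nu-1$ and $\partial_\nu U_\nu$ are $O((1+|y|)^{-1-j})$.

Take normal coordinates $x$ at a point $x_0\in\mathcal M$ and a cutoff $0\le\chi\le1$ equal to $1$ near $x_0$. Set

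$$g_{\nu,\epsilon}=\big[1+\chi(x)\,(U_\nu(x/\epsilon)-1)\big]^{4/(d-2)}\bar g .$$

These metrics equal $\bar g$ at $\nu=\frac12$ and are uniformly equivalent to $\bar g$. Their volumes tend to that of $\bar g$ as $\epsilon\to0$.

Near $x$ they have bounded geometry on the scale $\ell=\epsilon+\operatorname{dist}(x,x_0)$. So (H1), (H2) and (10) give, for the variation in $\nu$,

$$|f|\le\frac{C\epsilon}\ell,\qquad|\Delta f|\le\frac{C\epsilon}{\ell^3},\qquad|a_j|\le\frac C{\ell^j},\qquad|\mathfrak m-2a_{d-2}\log\ell|\le\frac C{\ell^{d-2}} .$$

In the variable $y=x/\epsilon$ the rescaled metrics converge smoothly to $\gamma_\nu$ on compact sets. By (H1) and parabolic regularity, so do their heat kernels. Apply dominated convergence in (10) and then in (9), where the majorant is $C(1+|y|)^{-d-1}$. The result is

$$\partial_\nu\log\det{}'\Delta=\Big(\int_{\mathbb R^d}q\,\Delta_{\gamma_\nu}f\,dv_{\gamma_\nu}+o(1)\Big)\times\begin{cases}1,&d\text{ odd},\\ \log(1/\epsilon),&d\text{ even}.\end{cases} \tag{12}$$

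Here $f=\partial_\nu G_\nu/G_\nu$. The function $q$ is $-\mathfrak m$ for odd $d$ and $2a_{d-2}$ for even $d$, computed for $\gamma_\nu$ with $V^{-1}=0$. The bracket is bounded uniformly in $\nu$ and $\epsilon$, so (12) can be integrated over $\nu$.

*Step 3: the value of the integral.* The function $q$ can be read off from the Green function $\int_0^\infty p_t(y,y')\,dt$ as $y'\to y$. For even $d$, $-q$ is the coefficient of $\log|y-y'|$. For odd $d$, $-q$ is the constant term. This term is unambiguous, because in any smooth coordinates the singular terms are polynomials in $y-y'$ divided by odd powers of $|y-y'|$.

Away from the pole,

$$\Delta_{\gamma_\nu}=G_\nu^{-(d+2)/(d-2)}B_\nu G_\nu .$$

The Green function of $\gamma_\nu$ is therefore that of $B_\nu$ divided by $G_\nu(y)G_\nu(y')$. It follows that $q=G_\nu^{-2}q_\nu$, where $q_\nu$ is the corresponding constant on the sphere. The connection formulas for ${}_2F_1$ give, in both parities,

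$$q_\nu=c_d\,(-1)^n\,\Gamma(\nu_0+\nu)\Gamma(\nu_0-\nu)\cos\pi\nu,\qquad n=\lfloor d/2\rfloor-1 .$$

The constant $c_d>0$ is $|\Gamma(1-d/2)|/\pi(4\pi)^{d/2}$ for odd $d$, and $2/\pi\,n!\,(4\pi)^{d/2}$ for even $d$.

Since $B_\nu\partial_\nu G_\nu=2\nu G_\nu$, we have $\Delta_{\gamma_\nu}f=2\nu G_\nu^{-4/(d-2)}$. The powers of $G_\nu$ cancel in (12), and the integral equals $2\nu q_\nu|S^d|$.

*Step 4: the sign.* By log-convexity of the gamma function, $H(\nu)=\nu\,\Gamma(\nu_0+\nu)\Gamma(\nu_0-\nu)$ is strictly increasing on $(0,\nu_0)$. The numbers

$$I_j=\int_{j-1/2}^{j+1/2}H(\nu)\,|\cos\pi\nu|\,d\nu,\qquad 1\le j\le n,$$

are thus positive and strictly increasing. The hypothesis $d\ge4$ means $n\ge1$, so

$$\int_{1/2}^{n+1/2}\nu q_\nu\,d\nu=c_d\,(I_n-I_{n-1}+\dots\pm I_1)>0 .$$

We have $n+\frac12\le\nu_0$ and the integrand is bounded. The integral therefore stays positive when its upper limit is a number $\nu_*$ slightly below $n+\frac12$.

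For even $d$, $\log\det'\Delta$ now grows like a positive multiple of $\log(1/\epsilon)$ along $g_{\nu_*,\epsilon}$. By (4), restoring the volume changes it by $o(\log(1/\epsilon))$.

For odd $d$, one bubble raises $\log\det'\Delta$ by an amount tending to a positive constant that depends only on $d$. Restoring the volume costs $o(1)$. Repeating the insertion makes the determinant arbitrarily large. ∎

For $d=3$ one has $n=0$, and the range of integration in Step 4 is empty.

### C. The exact determinants in four dimensions

One might blame this failure on the replacement of the exact operator by $\Delta$. The next theorem rules that out.

**Theorem 3.** *On any closed four-manifold, along the metrics (2),*

$$\log\det{}'D=\frac{b_D}{16\pi^2}\,\log k\int R^2dv+O(k^4),$$

*where*

$$b_\Delta=\frac1{36},\qquad b_{\Delta_4}=\frac{41}{162},\qquad b_{L^\dagger L}=\frac{40}{81}.$$

*Proof.* Lemma 3 of Appendix C gives $\log\det'D=m\,\mathcal A_4\log k+O(k^4)$. By invariance theory [15], $\mathcal A_4$ is a linear combination of the Euler number, the integral of the squared Weyl tensor, and $\int R^2dv$. The first two are constant on a conformal class. Appendix C computes the coefficient of the third. ∎

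The logarithm is the one familiar from the perturbative form factor $R\log(-\nabla^2)R$ [18]. Here it is controlled at finite amplitude.

All three coefficients are positive. Each determinant therefore contributes a term of order $-k^4\log k$ to the effective action, on the very metrics that drive the classical action down like $-k^2$. The natural modifications do not help:

- A local counterterm with at most four derivatives is $O(k^4)$.
- By (4), rescaling to a fixed volume changes $\log\det'D$ by $O(k^4)$.
- The DeWitt parameter in [6] multiplies the operator by a constant. Apart from a phase, this also contributes $O(k^4)$.
- Dividing $\det'\Delta_4$ by $\det'\Delta$, to account for the change of variables $\xi\to(\hat\xi,\sigma)$, leaves a positive coefficient.
- With a fixed proper-time cutoff, $\int_{t_0}^\infty\operatorname{Tr}'e^{-tD}\,dt/t$ stays bounded by (14) below. The classical divergence then survives unchanged.

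In [6] the finite part of $\zeta'(0)$ was identified with a multiple of $\int R\,dv$. Equation (4) excludes this: under $g\to\ell^2g$ the log-determinant changes only by a multiple of $\log\ell$, whereas $\int R\,dv$ scales as $\ell^2$.

### D. Four dimensions with discrete time

Consider unit lapse on $S^1\times\Sigma$, with $\Sigma$ a closed three-manifold, spatial metric $h$ and extrinsic curvature $\mathcal K$. The action is

$$\int dt\int_\Sigma\left[\lambda-\kappa R_h-\tfrac23\kappa(\operatorname{tr}\mathcal K)^2+\kappa|\mathcal K^{\rm traceless}|^2\right]dv_h .$$

Along the normal direction, $(\operatorname{tr}\mathcal K)^2dv_h=4(\partial_t\sqrt{dv_h})^2$.

Give time a step $\tau$, as in the lattice models that motivate [5], but leave space continuous. Let $h_j$ be the metrics on the slices, and represent the shift by diffeomorphisms $f_j$ between consecutive slices. Include the scalar determinant of the spatial diffeomorphisms on each slice:

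$$\Gamma_\tau=\sum_j\Big[\tau(\lambda V_j-\kappa E_j)-\frac{8\kappa}{3\tau}\int\Big(\sqrt{f_j^*dv_{j+1}}-\sqrt{dv_j}\Big)^2+\mathcal S_j-\alpha\log\det{}'\Delta_{h_j}\Big].$$

Here $\mathcal S_j\ge0$ is any discretisation of the traceless term that vanishes on static configurations. Without the determinant, static configurations make $\Gamma_\tau$ unbounded below for every $\tau$ and $\lambda$.

**Theorem 4.** *Fix the conformal classes of the slices, and let $c$ be the constant of Theorem 1. If*

$$\lambda>\frac{16\kappa}{3\tau^2}+\frac{4\tau^2\kappa^3}{27\alpha^2c^2},$$

*then $\Gamma_\tau$ is bounded below over all conformal factors and all $f_j$.*

*Proof.* The integral in $\Gamma_\tau$ is at most $V_j+V_{j+1}$. Hence $\Gamma_\tau$ is at least a sum of three-dimensional actions (3), with couplings $\kappa'=\tau\kappa$ and $\lambda'=\tau\lambda-16\kappa/3\tau$. The hypothesis gives $\lambda'>\lambda_c$ on every slice, so the Corollary applies. ∎

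## V. Discussions

The determinant generated by the trace of the diffeomorphisms bounds the Einstein action on a conformal class in three dimensions, and in no higher dimension. In three dimensions the weight $e^{-\Gamma_\alpha}$ is bounded at fixed volume, or for $\lambda>\lambda_c$. Its integral against any probability measure on smooth conformal factors then has a bound independent of the cutoff defining that measure.

These are statements about the effective action, the quantity considered in [6]. They do not construct the continuum functional integral, and the additive constant in (5) depends on the conformal class. We have not decided whether $\det'(L^\dagger L)$, or the fourth-order scalar determinant, obeys (5) in three dimensions.

In four dimensions the threshold of Theorem 4 diverges as $\tau\to0$. Theorems 2 and 3 show that none of the covariant determinants considered here can take the place of the slice determinants.

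## Appendix A: The determinant identity

We first compare the zeta determinant with the Carleman determinant [19], by a standard argument. For $0\le s<1$ the operator $B_s=A+sW$ is positive. Denote its eigenvalues by $\mu_i$, and the matrix elements of $W$ in its eigenbasis by $W_{ij}$.

In odd dimensions $B_s^{-z}(x,x)$ has no pole at $z=1$, and

$$\partial_s\log\det B_s=\operatorname{Tr}(WB_s^{-z})\big|_{z=1}.$$

Moreover,

$$\partial_s\operatorname{Tr}(WB_s^{-z})=\sum_{i,j}|W_{ij}|^2\,\frac{\mu_i^{-z}-\mu_j^{-z}}{\mu_i-\mu_j},$$

where the quotient is a derivative when $\mu_i=\mu_j$. By Weyl's law the sum converges absolutely for $\operatorname{Re}z>\frac12$. Setting $z=1$,

$$\partial_s^2\log\det B_s=-\operatorname{Tr}(WB_s^{-1})^2=-\sum_{j\ge0}\frac{\beta_j^2}{(1+s\beta_j)^2}.$$

Integrating twice,

$$\log\det B_s=\log\det A+s\int\mathfrak m_AW-\sum_{j\ge0}\eta(s\beta_j).$$

As $s\to1$ the lowest eigenvalue of $B_s$ is $(1-s)e/\|u\|_2^2+O((1-s)^2)$. Also $-\eta(s\beta_0)=s+\log(1-s)$. Cancelling $\log(1-s)$ on both sides gives

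$$\log\frac{\det'B_1}{\|u\|_2^2}=-\log e+\log\det A+1+\int\mathfrak m_AW-N. \tag{13}$$

Now consider $u^{-4s}B_1$ for $0\le s\le1$. It is self-adjoint in $L^2(u^{4s}d\bar v)$ with kernel spanned by $u$, and at $s=1$ it is similar to $\Delta_g$. Its eigenvalues vary as

$$\dot\mu=-4\mu\int\varphi^2u^{4s}\log u .$$

Since $a_3=0$, only the omitted zero mode contributes to the variation of the determinant:

$$\partial_s\log\det{}'(u^{-4s}B_1)=\partial_s\log\int u^{2+4s}.$$

Hence $\det'\Delta_g/V=\det'B_1/\|u\|_2^2$. Together with (13) this proves (6).

## Appendix B: The partition of unity

Covering by sets of equal mass is a device from Rozenblum's eigenvalue bounds [20]. We combine it with a Hardy inequality with many poles.

Choose $r_0\le1/m_0$ so small that every ball of radius $4r_0$ has normal coordinates in which $\bar g$ is within a factor $2$ of the Euclidean metric. Let $n_0\ge2$ bound the number of disjoint balls of radius $r_0$.

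**Lemma 2.** *If $\int u^6=1$ and $n\ge n_0$, there are functions $\chi_i$ with the properties stated in and above (8).*

*Proof.* Let $r(x)$ be the largest $r\le r_0$ with $\int_{B(x,r)}u^6\le1/n$. This function is positive and 1-Lipschitz.

Take a maximal disjoint family of balls $B(x_i,r_i/20)$, where $r_i=r(x_i)$. Then the balls $B(x_i,r_i/8)$ cover $\mathcal M$. On $B_i=B(x_i,r_i/2)$ we have $r_i/2\le r\le3r_i/2$, so the $B_i$ overlap at most $C_0$ times.

Normalising bump functions gives $\chi_i$ supported in $B_i$, with $\sum\chi_i^4=1$ and $|\nabla\chi_i|\le C_0/r_i$. The first two bounds in (8) follow. For the third it suffices to prove

$$\int\frac{u^2}{r^2}\le C_0(e+n^{2/3}).$$

Select points one at a time. At each stage minimise $r(x)$ among the points with $\operatorname{dist}(x,p)\ge r(x)+r(p)$ for all earlier points $p$. The process ends with a finite set $S$.

The balls $B(p,r(p))$, $p\in S$, are disjoint. Each has either mass $1/n$ or radius $r_0$, so $|S|\le n+n_0\le2n$.

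Any $x$ is first excluded by a point $p$ with $r(p)\le r(x)$. Therefore

$$\operatorname{dist}(x,S)\le2r(x)\le2r_0 .$$

The Voronoi cell $\Omega_p$ of $p\in S$ is star-shaped. In polar coordinates it is $0\le t\le t_*(\theta)$, with $t_*\le2r_0$. On each ray, Hardy's inequality with a cutoff gives

$$\int_0^{t_*}u^2dt\le C_0\int_0^{t_*}\left[(\partial_tu)^2+t_*^{-2}u^2\right]t^2dt .$$

Since $\int_{\Omega_p}t_*^{-3}\le C_0$, Hölder's inequality yields

$$\int_{\Omega_p}\frac{u^2}{\operatorname{dist}(x,S)^2}\le C_0\int_{\Omega_p}|\nabla u|^2+C_0\Big(\int_{\Omega_p}u^6\Big)^{1/3}.$$

The cells overlap only in sets of measure zero. Summing over $p$ bounds the right side by $C_0(e+|S|^{2/3})$, as required. ∎

## Appendix C: The oscillating metrics

**Lemma 3.** *Let $D=\Delta$ in any dimension, or let $d=4$ and $D=\Delta_4$ or $L^\dagger L$. Along the metrics (2),*

$$\log\det{}'D=m\,\mathcal A_d\log k+O(k^d).$$

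*Proof.* We first show that for large $k$ the kernel of $D$ does not depend on $k$, and that the nonzero eigenvalues obey

$$\mu_j\ge c_1j^{m/d} \tag{14}$$

with $c_1>0$ independent of $k$.

For $\Delta$ this follows from min–max and the uniform equivalence of the metrics. The same argument applies to $L^\dagger L$, because $(L\xi)^\mu{}_\nu$ is conformally invariant for a fixed vector field $\xi$.

For $\Delta_4$, combine these two cases. On a subspace of codimension at most $2j$, for $j$ above a fixed number,

$$\|L\nabla\sigma\|^2\ge c_2j^{1/2}\|\nabla\sigma\|^2\ge c_3j\|\sigma\|^2 .$$

It remains to bound the first nonzero eigenvalue. For this we show that gradients make a definite angle with $\ker L$.

Let $Y\in\ker L$, and let $\omega=e^{2\psi_k}\bar g(Y,\cdot)$ be its $g_k$-dual one-form. Use norms and the codifferential $\delta$ of $\bar g$. The space $\ker L$ is finite-dimensional, and its nonzero elements do not vanish on any open set. Averaging the oscillations in $d\psi_k\wedge\omega$ therefore gives, for large $k$,

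$$\|d\omega\|\ge c_4k\|Y\|,\qquad\|\delta d\omega\|\le Ck^2\|Y\| .$$

From $\|d\omega\|^2=\langle\omega-d\sigma,\delta d\omega\rangle$ we get $\|\omega-d\sigma\|\ge c_5\|Y\|$ for all $\sigma$. By the triangle inequality, $\nabla\sigma$ lies at distance at least $c_6\|\nabla\sigma\|$ from $\ker L$.

It follows that $\|L\nabla\sigma\|\ge c_7\|\sigma\|$ for $\sigma$ of mean zero. The kernel of $\Delta_4$ thus consists of the constants, and (14) holds.

The metrics $k^2g_k$ have uniformly bounded geometry and volume $O(k^d)$. Their operator is $\hat D=k^{-m}D$, and

$$\begin{aligned}-\log\det{}'\hat D={}&\int_0^1\Big[\operatorname{Tr}e^{-t\hat D}-\sum_{j\le d}\hat{\mathcal A}_jt^{(j-d)/m}\Big]\frac{dt}t+\sum_{j<d}\frac{m\hat{\mathcal A}_j}{j-d}\\&+\gamma_E\zeta(0)+\int_1^\infty\operatorname{Tr}'e^{-t\hat D}\frac{dt}t .\end{aligned}$$

The first three terms are $O(k^d)$ by (H2). So is the last, since (14) gives $\operatorname{Tr}'e^{-t\hat D}\le Ck^dt^{-d/m}$. Equation (4) completes the proof. ∎

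**The coefficients.** Take $S^1\times S^3$ with a unit sphere and a circle of length $l$. The Euler number and the Weyl tensor vanish and $R=6$. Hence $m\mathcal A_4=\frac92\,l\,b_D$.

Since $\mathcal A_4$ is local, the sum over frequencies on the circle may be replaced by $l\int d\omega/2\pi$. On a spherical harmonic of level $n$, $D$ is a matrix whose determinant is a constant times $\prod_i(\omega^2+\Omega_i^2)$. By analytic continuation,

$$\int\frac{d\omega}{2\pi}\operatorname{tr}D^{-z}=-z\sum_i\Omega_i+O(z^2).$$

So finitely many levels do not affect the value at $z=0$. That value comes from the pole of $\sum_nn^{-1-mz}$ alone.

Let $r$ be the coefficient of $1/n$ in the large-$n$ expansion of the multiplicity times $\sum_i\Omega_i$. Then $m\mathcal A_4=-lr$, that is,

$$b_D=-\tfrac29\,r .$$

Scalar harmonics have eigenvalue $s=n^2-1$ and multiplicity $n^2$.

For $\Delta$ we have $\Omega=\sqrt{n^2-1}$. Thus $r=-\frac18$ and $b_\Delta=\frac1{36}$.

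For $\Delta_4$ the polynomial is $\omega^4+2s\omega^2+s^2-\frac83s$.

For $L^\dagger L=2(\delta d+\frac32d\delta-2\,{\rm Ric})$ there are two sectors. The transverse harmonics have multiplicity $2(n^2-1)$ and $\Omega=\sqrt{n^2-4}$, and they contribute $0$ to $r$. The scalar harmonics give a $2\times2$ block with determinant proportional to

$$\big(\tfrac32\omega^2+s\big)\big(\omega^2+\tfrac32s-4\big)-\tfrac14\omega^2s=\tfrac32\big[\omega^4+(2s-4)\omega^2+s^2-\tfrac83s\big].$$

For a polynomial $\omega^4+P\omega^2+Q$ one has $\Omega_1+\Omega_2=(P+2\sqrt Q)^{1/2}$. In both of the last two cases this gives

$$\Omega_1+\Omega_2=2\Big(n^2-v-\frac4{9n^2}+O(n^{-4})\Big)^{1/2},\qquad r=-\frac49-\frac{v^2}4,$$

with $v=\frac53$ for $\Delta_4$ and $v=\frac83$ for $L^\dagger L$. Hence $r=-\frac{41}{36}$ and $r=-\frac{20}9$ respectively, so $b_{\Delta_4}=\frac{41}{162}$ and $b_{L^\dagger L}=\frac{40}{81}$.
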